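\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[boxruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disj}{disj}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\depth}{depth}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}

\title{Faster Algorithms and Lower Bounds for\\ Two Disjoint Shortest Paths in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

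\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{2-Disjoint Shortest Paths (2-DSP)} problem in directed graphs whose cycles have positive weight. We also consider its extension \emph{Min-2-DSP}, which asks for two shortest paths with the least possible number $k^*$ of common vertices. Choudhary, Kumar and Saggi solved these problems in $O(mn\log n)$ and $O(m^2n^3)$ time, and Cao, Qi and Wang improved the first bound to $O(\min\{mn,n^{2.372}\})$. These algorithms are randomized and depend on cancellations in characteristic two.

We show how to find two shortest paths with at most $(1+\eta)k^*$ common vertices in randomized time $\tO(\eta^{-1}\min\{mn,n^{\omega+\eps}\})$. Here $\omega$ is the matrix multiplication exponent in characteristic \emph{zero}, recently shown to be at most $9/4$. This solves 2-DSP in $O(n^{2.251})$ time, and solves Min-2-DSP exactly at the cost of a further factor $k^*+1$. Without randomness, we solve both problems in $\tO(mn^2)$ time and 2-DSP in $O(n^{3.251})$ time. The previous deterministic bound for 2-DSP was $O(m^5n)$.

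Finally, we reduce directed $k$-cycle detection to unweighted 2-DSP with a constant-factor increase in size. Under the $k$-Cycle and Triangle hypotheses, neither $mn$ nor $n^{\omega}$ can therefore be improved by a polynomial factor.
\end{abstract}

\section{Introduction}

An instance of the \emph{2-Disjoint Shortest Paths (2-DSP)} problem consists of a weighted graph $G=(V,E)$ and terminal pairs $(s_1,t_1)$ and $(s_2,t_2)$. The task is to find a shortest $s_1$--$t_1$ path $P_1$ and a shortest $s_2$--$t_2$ path $P_2$ with no common vertex. In the more general \emph{Min-2-DSP} problem the task is to minimize the \emph{overlap} $|V(P_1)\cap V(P_2)|$. We write $k^*$ for this minimum, so 2-DSP asks whether $k^*=0$.

Eilam-Tzoreff~\cite{ET98} introduced 2-DSP and solved it in polynomial time in undirected graphs. Akmal, Vassilevska Williams and Wein~\cite{AVW24} gave linear-time algebraic algorithms for undirected graphs and DAGs.

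Directed graphs have proved harder. If cycles of weight zero are allowed, the problem is NP-hard~\cite{FHW80}, so we assume throughout that every cycle has positive weight. B\'erczi and Kobayashi~\cite{BK17} gave the first polynomial algorithm. It is deterministic, and its running time is given in~\cite{CKS26} as $O(m^5n)$. Choudhary, Kumar and Saggi~\cite{CKS26} decided 2-DSP in $O(mn\log n)$ time and reported the paths in $O(mn^2\log n)$ time. They also introduced Min-2-DSP and solved it for positive weights in $O(m^2n^3)$ time, or $O(m^2n^4)$ with the paths. The best known algorithm for 2-DSP is due to Cao, Qi and Wang~\cite{CQW26a}. It reports the paths in expected time $O(\min\{mn,n^{\omega_2+\eps}\})$, where $\omega_2<2.372$ is the matrix multiplication exponent over $\FF_2$. The algorithms of~\cite{CKS26,CQW26a} are randomized, and both need a field of characteristic two.

This leaves the following question: \textbf{What is the true cost of 2-DSP in directed graphs, and how much more does it cost to minimize the overlap or to avoid randomness?}

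\subsection{Our Contributions}

Let $\omega$ be the matrix multiplication exponent over $\mathbb{C}$, and fix any $\eps>0$. The numerical exponents below use the bound $\omega\le 9/4$ from the recent preprint~\cite{Ope26a}. Our proofs do not depend on that bound.

Our main result is that a near-minimum overlap can be found as fast as a disjoint pair, and that fast matrix multiplication in characteristic zero can be used to do so.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with real weights in which every cycle has positive weight, and let $0<\eta\le1$. With high probability, shortest paths $P_1,P_2$ of overlap at most $(1+\eta)k^*$ can be reported in time
\[
\tO\big(\eta^{-1}\min\{mn,\;n^{\omega+\eps}\}\big).
\]
In particular, 2-DSP can be solved in $O(n^{2.251})$ time, and Min-2-DSP can be solved exactly in $\tO((k^*+1)\min\{mn,n^{\omega+\eps}\})$ time, in both cases with the paths.
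\end{theorem}

For Min-2-DSP this improves the reporting bound of~\cite{CKS26} by a factor of at least $mn^2$, up to logarithms, and it allows negative weights. For 2-DSP it lowers the exponent of~\cite{CQW26a} from $2.372$ to $2.251$. The latter gain reflects what is now known about the two exponents: the best bound on $\omega_2$ that we know of is $2.3711$~\cite{Ope26b}. If the bound $9/4$ is extended to characteristic two, then~\cite{CQW26a} will match our time for plain 2-DSP. None of our other improvements depends on a gap between $\omega$ and $\omega_2$.

Choudhary et al.\ ask for fast deterministic algorithms. Let $h$ be the largest number of edges on a shortest $s_1$--$t_1$ or $s_2$--$t_2$ path.

\begin{theorem}\label{thm:det}
For the same graphs, the following can be done deterministically, with the paths reported.
\begin{enumerate}
\item[(a)] Min-2-DSP can be solved exactly in $\tO(mn^2)$ time.
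\item[(b)] Given the distances from $s_1$ and $s_2$, overlap at most $(1+\eta)k^*$ can be achieved in $\tO(\eta^{-1}h\,n^{\omega+\eps})$ time. In particular, 2-DSP can be solved from scratch in $O(n^{3.251})$ time.
\end{enumerate}
\end{theorem}

They also ask whether the bound $mn$ can be beaten. Our last result gives evidence that in sparse graphs it cannot be beaten by a polynomial factor. A directed graph is \emph{$k$-circular} if its vertex set is partitioned into $U_0,\dots,U_{k-1}$ and every edge goes from some $U_i$ to $U_{(i+1)\bmod k}$.

\begin{theorem}\label{thm:lb}
Let $k\ge3$, and let $H$ be a $k$-circular graph with $n$ vertices and $m$ edges. In $O(m+kn)$ time one can construct an unweighted instance of directed 2-DSP with $O(kn)$ vertices, $O(m+kn)$ edges and $h=O(k+\log n)$ that has a solution if and only if $H$ has a $k$-cycle. Hence, for every $\gamma>0$, directed 2-DSP has no $O((mn)^{1-\gamma})$-time algorithm under the $k$-Cycle Hypothesis, and no $O(n^{\omega-\gamma})$-time algorithm under the Triangle Hypothesis.
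\end{theorem}

Under these hypotheses, Theorem~\ref{thm:main} with constant $\eta$ has the optimal exponent in both the sparsest and the densest graphs. So does Theorem~\ref{thm:det}(b) in dense graphs with polylogarithmic $h$.

The strongest statement one could hope for is a deterministic, exact algorithm for Min-2-DSP in $\tO(mn)$ time. We do not prove it. In the worst case, both exactness and determinism cost us a factor of up to $n$.

\subsection{Related Work}

Directed disjoint shortest paths for any fixed number of pairs was recently shown to be solvable in polynomial time~\cite{Ami26,CQW26b,LRS26}. For two pairs in planar digraphs, Najar and Zabokritskiy~\cite{NZ26} give a deterministic algorithm that is linear for nonnegative weights. Conditional lower bounds for larger numbers of pairs appear in~\cite{AVW24}. We know of no earlier one for two pairs.

We use several existing ideas. The decomposition into levels goes back to~\cite{BK17}, and its description by a difference of distances appears in~\cite{CQW26a}, which also schedules matrix products by divide and conquer. Subtracting path pairs by their first intersection is due to~\cite{AVW24}, and~\cite{CQW26a} does this over any commutative ring for fixed terminals in a DAG. Charging an intersection by the critical vertices between its first and last vertex is from~\cite{CKS26}. Rounding before a min-plus product is standard~\cite{Zwi02}. Section~\ref{sec:det} is related to Tholey's data structure~\cite{Tho12}, which finds some feasible pairing of two sources with two targets, whereas we need to test a prescribed pairing. The posets that occur there are dismantlable lattices~\cite{Riv74}. The trees in Section~\ref{sec:lb} are a variant of the familiar bit gadget of fine-grained reductions.

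\subsection{Organization of the Paper}

Section~\ref{sec:prelim} sets up notation and tools, and Section~\ref{sec:overview} gives an overview. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:det}(b). Section~\ref{sec:det} proves Theorem~\ref{thm:det}(a), and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}. Routine proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

The input graph has $n$ vertices, $m\ge n/2$ edges and no parallel edges. The four terminals are distinct, and $t_i$ is reachable from $s_i$. We use a word RAM with $O(\log n)$-bit words on which weights can be added, subtracted and compared in constant time. The notation $\tO$ hides powers of $\log n$. A single vertex counts as a path.

Let $d_i(v)=\dist(s_i,v)$, and let $E_i$ be the set of edges on shortest $s_i$--$t_i$ paths. The distances can be computed in $O(mn)$ time by Bellman--Ford, or in $m^{1+o(1)}$ time with high probability~\cite{HLLZ26}. We then discard all edges outside $E_1\cup E_2$ and all vertices that become isolated.

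\begin{definition}[Levels]
Let $\varphi(v)=d_1(v)-d_2(v)\in\mathbb{R}\cup\{\pm\infty\}$. A \emph{level} is a maximal set of vertices with the same value of $\varphi$. Levels are ordered by this value. Let $G_1$ consist of the edges along which $\varphi$ does not decrease, and $G_2$ of those along which it does not increase.
\end{definition}

Thus the two graphs agree inside each level. Between levels, $G_1$ only goes up and $G_2$ only goes down.

\begin{lemma}\label{lem:levels}
For $i=1,2$, the $s_i$--$t_i$ paths of $G_i$ are exactly the shortest $s_i$--$t_i$ paths of $G$. Each level induces a DAG whose paths have at most $h$ edges.
\end{lemma}

In a DAG $D$, the \emph{dominator tree} rooted at $a$ is the tree on the vertices reachable from $a$ in which the ancestors of $y$ (including $y$) are the vertices that lie on every $a$--$y$ path. Let $\beta_a(y_1,y_2)$ be the number of common ancestors of $y_1$ and $y_2$ in this tree, or $\infty$ if either is unreachable. Define $\alpha_a(x_1,x_2)$ in the same way in the reverse of $D$. Finally, put $\delta(a,b)=\beta_a(b,b)$.

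\begin{lemma}\label{lem:menger}
The minimum overlap of an $a$--$y_1$ path and an $a$--$y_2$ path in $D$ is $\beta_a(y_1,y_2)$. Given the dominator tree, paths attaining it can be found in linear time.
\end{lemma}

We use the following published results.

\begin{fact}\label{fact}
Let $D$ be a DAG with $N$ vertices and $m_D$ edges. The following can be done deterministically.
\begin{enumerate}
\item[(a)] One dominator tree can be built in $\tO(N+m_D)$ time~\cite{LT79}.
\item[(b)] All $N$ dominator trees can be built in $\tO(N^{\omega+\eps})$ time, using Boolean matrix products~\cite{GGI17}.
\item[(c)] For two given pairs of vertices, in $O(N+m_D)$ time one can find vertex-disjoint paths joining them or decide that there are none~\cite{Tho12}.
\end{enumerate}
\end{fact}

The exponent of matrix multiplication depends only on the characteristic of the field~\cite[Chapter~15]{BCS97}. So there is a recursive bilinear algorithm with rational coefficients and exponent below $\omega+\eps$. It can be reduced modulo any prime $p$ larger than a constant $p_0$. For $p_0<p\le n^{O(1)}$, we can therefore multiply $N\times N$ matrices and invert unitriangular matrices over $\FF_p$ in $\tO(N^{\omega+\eps})$ time. The same bound holds for Boolean products and transitive closure.

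\subsection{Transit Tables}

A \emph{slab} $I$ is a union of consecutive levels, and $m_I$ is the number of edges inside it. For $\sigma=(x_1,y_1,x_2,y_2)\in I^4$, let $c_I(\sigma)$ be the minimum overlap of an $x_1$--$y_1$ path in $G_1[I]$ and an $x_2$--$y_2$ path in $G_2[I]$. It is $\infty$ if one of the paths does not exist.

\begin{definition}[Transit]
A \emph{table} on $I$ is an $I\times I$ matrix whose entries are nonnegative integers or $\infty$. The \emph{transit} of a table $M$ through $I$ is the table
\[
T_I(M)(x_2,y_1)=\min_{y_2,\,x_1\in I}\big[\,M(y_2,x_1)+c_I(x_1,y_1,x_2,y_2)\,\big].
\]
\end{definition}

Rows always refer to the second path, which we extend backwards, and columns to the first path, which we extend forwards. Let $M_0(t_2,s_1)=0$, with all other entries $\infty$. By Lemma~\ref{lem:levels},
\begin{equation}\label{eq:goal}
k^*=T_V(M_0)(s_2,t_1).
\end{equation}

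\section{Technical Overview}\label{sec:overview}

\paragraph{One level.} Inside a level both paths use the same DAG, but a transit involves all $N^4$ choices of their endpoints. Let $F$ be the matrix of path sums. We show that the polynomial of disjoint pairs is a product of two path sums minus a correction whose kernel is the inverse of the entrywise square of $F$. The whole transit is then a constant number of matrix operations, over any ring. In characteristic two the kernel is sparse, which gives the bound $mn$. Modulo a large prime we get the bound $n^{\omega}$. Over the integers the formula counts path pairs, so randomness is not needed.

\paragraph{Many levels.} We record overlap in the exponent of a variable $\lambda$. Doing this exactly multiplies the running time by $k^*$. Instead we combine levels recursively, converting back to a table of numbers after each level, and we round at a slab $I$ in units of about $\eta k^*|I|/n$. The errors add up to about $\eta k^*$. A small slab needs fine precision, but its matrices are correspondingly small, and the two effects balance.

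\paragraph{Determinism in sparse graphs.} Fix the two starting vertices in a level. The pairs of targets that \emph{cannot} be reached disjointly form a preorder. Its quotient is a lattice that can be built in near-linear time, and joins in this lattice let us test many targets at once.

\paragraph{Hardness.} Two binary trees, traversed in opposite directions, can be overlaid so that two root-to-leaf paths are disjoint exactly when they choose the same leaf. The second path can thus remember a vertex while the first searches for a cycle through it.

\section{2-DSP and Min-2-DSP in Directed Graphs}\label{sec:main}

In the first two subsections, $D$ is the DAG induced by one level. It has $N$ vertices, listed in topological order, and $m_D$ edges. We write $c_D$ and $T_D$ for the overlap and transit of this level.

\subsection{Helper Polynomials}

Give each edge $e$ of $D$ a variable $z_e$, and let $Z$ be the adjacency matrix with these entries. The \emph{enumerating polynomial} of a family of paths, or of tuples of paths, is the sum over its members of the product of their edge variables. The matrix $F=(I_N-Z)^{-1}$ has the enumerating polynomial of all $x$--$y$ paths as its entry $F(x,y)$. Here $I_N$ is the identity matrix. We need three more enumerating polynomials.
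\begin{itemize}
\item $F_{\disj}(x_1,y_1,x_2,y_2)$ enumerates the vertex-disjoint pairs of an $x_1$--$y_1$ path and an $x_2$--$y_2$ path.
\item $R_a(x_1,x_2)$ enumerates the pairs of an $x_1$--$a$ path and an $x_2$--$a$ path that share only $a$.
\item $R^b(y_1,y_2)$ enumerates the pairs of a $b$--$y_1$ path and a $b$--$y_2$ path that share only $b$.
\end{itemize}
Write $\circ$ for the entrywise product. The matrix $F\circ F$ is unitriangular, so
\[
\Gamma=(F\circ F)^{-1}
\]
has entries in $\mathbb{Z}[z]$.

\begin{lemma}\label{lem:identities}
The following identities hold over $\mathbb{Z}[z]$:
\begin{align}
R_a(x_1,x_2)&=\sum_{a'}F(x_1,a')F(x_2,a')\,\Gamma(a',a),\label{eq:Rin}\\
R^b(y_1,y_2)&=\sum_{b'}\Gamma(b,b')\,F(b',y_1)F(b',y_2),\label{eq:Rout}\\
F_{\disj}(x_1,y_1,x_2,y_2)&=F(x_1,y_1)F(x_2,y_2)-\sum_{a,b}F(x_1,a)F(x_2,a)\,\Gamma(a,b)\,F(b,y_1)F(b,y_2).\label{eq:disj}
\end{align}
In characteristic two, $\Gamma=I_N-Z\circ Z$.
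\end{lemma}

\begin{proof}
Split an intersecting pair of paths at its earliest common vertex $b$. The prefixes share only $b$, and the suffixes are arbitrary. Since $D$ is acyclic, every such choice of prefixes and suffixes arises exactly once. Hence
\begin{equation}\label{eq:first}
F(x_1,y_1)F(x_2,y_2)=F_{\disj}(x_1,y_1,x_2,y_2)+\sum_b R_b(x_1,x_2)F(b,y_1)F(b,y_2).
\end{equation}
For $y_1=y_2=a'$ there are no disjoint pairs, so
\[
F(x_1,a')F(x_2,a')=\sum_bR_b(x_1,x_2)\,(F\circ F)(b,a').
\]
Multiplying on the right by $\Gamma$ gives~\eqref{eq:Rin}. Splitting at the latest common vertex gives~\eqref{eq:Rout} in the same way. Substituting~\eqref{eq:Rin} into~\eqref{eq:first} gives~\eqref{eq:disj}.

In characteristic two, $F(a,b)^2$ is the sum of the squares of the path monomials. So $F\circ F=(I_N-Z\circ Z)^{-1}$.
\end{proof}

\subsection{Crossing One Level}

Call $(a,b)$ \emph{admissible} for $\sigma=(x_1,y_1,x_2,y_2)$ if $b$ is reachable from $a$ and both $R_a(x_1,x_2)$ and $R^b(y_1,y_2)$ are nonzero polynomials. This is the analogue, within a level, of a concordant pair in~\cite{CKS26}.

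Let $\kappa$ be a table with $\kappa(a,b)=\infty$ whenever $b$ is not reachable from $a$. Put $c^\kappa(\sigma)=0$ if $\sigma$ has disjoint paths. Otherwise let $c^\kappa(\sigma)$ be the minimum of $\kappa(a,b)$ over admissible pairs. Define $T^\kappa$ like $T_D$, with $c^\kappa$ in place of $c_D$.

\begin{lemma}\label{lem:delta}
$c_D=c^\delta$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ has no disjoint paths. For any pair of paths, the first and last common vertices $a,b$ are admissible, and both paths contain the $\delta(a,b)$ vertices that lie on every $a$--$b$ path. Conversely, let $(a,b)$ be admissible. Join its prefixes and suffixes by two $a$--$b$ paths of overlap $\delta(a,b)$, which exist by Lemma~\ref{lem:menger}. By acyclicity this creates no other common vertex.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose that all finite entries of $M$ and $\kappa$ are at most $\Delta$. The table $T^\kappa(M)$, with entries above $\Delta$ replaced by $\infty$, can be computed in time
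\begin{enumerate}
\item[(a)] $\tO((\Delta+1)N(N+m_D))$, with high probability;
\item[(b)] $\tO((\Delta+1)N^{\omega+\eps})$, with high probability;
\item[(c)] $\tO((\Delta+1)\,h\,N^{\omega+\eps})$, deterministically.
\end{enumerate}
\end{lemma}

\begin{proof}
Take new variables $\lambda$, $\mu_{yx}$ and $\nu_{ab}$. Put
\[
\widehat M(y,x)=\mu_{yx}\lambda^{M(y,x)},\qquad K(a,b)=\nu_{ab}\lambda^{\kappa(a,b)},
\]
where $\lambda^\infty=0$. Define
\begin{equation}\label{eq:Y}
Y(x_2,y_1)=\sum_{y_2,x_1}\widehat M(y_2,x_1)\Big(F_{\disj}(x_1,y_1,x_2,y_2)+\sum_{a,b}R_a(x_1,x_2)K(a,b)R^b(y_1,y_2)\Big).
\end{equation}

The terms in the expansion of one entry are distinct monomials. Indeed, the $\mu$-variable identifies $y_2$ and $x_1$, and the $\nu$-variable, if present, identifies $a$ and $b$. The paths are then recovered by following the edges forwards from $x_1,x_2$ and, when there is a $\nu$-variable, backwards from $y_1,y_2$. So there is no cancellation in any characteristic, and the lowest power of $\lambda$ in $Y(x_2,y_1)$ has exponent $T^\kappa(M)(x_2,y_1)$.

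Let $A=F\widehat MF$, so that $A(b,a)=\sum_{y_2,x_1}F(b,y_2)\widehat M(y_2,x_1)F(x_1,a)$. By Lemma~\ref{lem:identities}, the parenthesis in~\eqref{eq:Y} equals
\[
F(x_1,y_1)F(x_2,y_2)+\sum_{a,b}F(x_1,a)F(x_2,a)\,(\Gamma K\Gamma-\Gamma)(a,b)\,F(b,y_1)F(b,y_2).
\]
Summing over $y_2$ and $x_1$ gives
\begin{equation}\label{eq:matrix}
Y=A+F\,\big((\Gamma K\Gamma-\Gamma)\circ A^{\mathsf T}\big)\,F .
\end{equation}

We substitute field elements for $z,\mu,\nu$ and evaluate~\eqref{eq:matrix} modulo $\lambda^{\Delta+1}$. The entrywise product takes $\tO((\Delta+1)N^2)$ time by fast polynomial multiplication~\cite{CK91}. Every other product has $F$ or $\Gamma$ as a factor. These matrices do not involve $\lambda$, so such a product splits into $\Delta+1$ scalar matrix products.

For (a), use random elements of $\FF_{2^q}$ with $q=\Theta(\log n)$. Then $\Gamma$ has $O(N+m_D)$ nonzero entries, and multiplying a vector by $F$ means solving a triangular system with that many entries. So each scalar product takes $O(N(N+m_D))$ field operations.

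For (b), use random elements of $\FF_p$ for a prime $p=n^{\Theta(1)}$. Compute $F$ and $\Gamma$ by inversion, and use fast matrix multiplication. The error probability in (a) and (b) is bounded in Appendix~\ref{app:prob}.

For (c), set all of $z,\mu,\nu$ to $1$. Over $\mathbb{Z}$, each coefficient of $Y$ now counts terms of~\eqref{eq:Y}. Two vertices of $D$ are joined by at most $n^h$ paths, so this count is less than $n^{4h+5}$. It is therefore zero if and only if it vanishes modulo each of $4h+5$ distinct primes larger than $\max\{n,p_0\}$. We find these primes once by a sieve and run the evaluation of (b) for each.
\end{proof}

\subsection{Combining Levels}

Split a slab $I$ into a lower slab $L$ and an upper slab $U$. Write $\star$ for the min-plus product, and $M_{LU}$ for the block of $M$ with rows in $L$ and columns in $U$. For $J\in\{L,U\}$, let $C_i^J(x,y)=0$ if $G_i[J]$ has an $x$--$y$ path. Let $X_i(x,y)=0$ if $x=y$ or if $(x,y)$ is an edge of $G_i$ between $L$ and $U$. All other entries of these matrices are $\infty$.

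\begin{lemma}\label{lem:split}
$T_I(M)$ is the table $S$ given by
\begin{align}
M'&=\begin{pmatrix}T_L(M_{LL})&C_2^L\star M_{LU}\\ M_{UL}\star C_1^L&M_{UU}\end{pmatrix},\label{eq:s1}\\
M''&=X_2\star M'\star X_1,\label{eq:s2}\\
S&=\begin{pmatrix}M''_{LL}&M''_{LU}\star C_1^U\\ C_2^U\star M''_{UL}&T_U(M''_{UU})\end{pmatrix}.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
A path in $G_1[I]$ consists of a part in $L$ followed by a part in $U$. One part may be empty, and otherwise a single edge joins them. The same holds for a path in $G_2[I]$ read backwards. The overlap of the two paths is their overlap in $L$ plus their overlap in $U$.

Equation~\eqref{eq:s1} chooses the parts in $L$. Its four blocks are the cases where both paths, only the second, only the first, or neither visits $L$. Only the first case can have overlap. Equation~\eqref{eq:s2} lets each path that is in $L$ either stop or cross to $U$. Equation~\eqref{eq:s3} chooses the parts in $U$ in the same way as~\eqref{eq:s1}.
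\end{proof}

We always split so that $L$ and $U$ get half of the levels each. The recursion tree then has at most $d=\lceil\log_2n\rceil+1$ depths, and the slabs at one depth are disjoint. Summing over all nodes,
\begin{equation}\label{eq:sums}
\sum_I|I|\le nd,\qquad \sum_I m_I\le md .
\end{equation}

The products in~\eqref{eq:s1}--\eqref{eq:s3} can be computed in two ways.
\begin{itemize}
\item \emph{By sweeps.} For each row or column, propagate minima along the edges in topological order. This takes $O(|I|(|I|+m_I))$ time in total.
\item \emph{By thresholds.} Suppose the table being multiplied has at most $\Delta+1$ distinct finite values. One Boolean product for each value $\theta$ finds the entries of the result that are at most $\theta$. Including the transitive closures, this takes $\tO((\Delta+1)|I|^{\omega+\eps})$ time.
\end{itemize}

\subsection{An $\tO(\eta^{-1}\min\{mn,n^{\omega+\eps}\})$ time algorithm}

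Fix an integer $B\ge1$, which is a guess for $k^*$. For each slab $I$ in the recursion, set
\[
\rho_I=\max\Big\{1,\Big\lfloor\frac{\eta B|I|}{4nd}\Big\rfloor\Big\},
\qquad
\Delta_I=\Big\lfloor\frac{2B}{\rho_I}\Big\rfloor\le\frac{16\,nd}{\eta|I|}.
\]
For a table $M$, obtain $[M]_I$ by rounding every entry up to a multiple of $\rho_I$ and then replacing entries above $2B$ by $\infty$. The procedure is given in Algorithm~\ref{alg}.

\begin{algorithm}[!ht]
\If{$I$ is a single level}{
Compute $\delta(a,b)$ for all $a,b\in I$ using Fact~\ref{fact}(a) or (b)\;
Apply Lemma~\ref{lem:level} to the table $[M]_I/\rho_I$, with $\kappa=[\delta]_I/\rho_I$ and $\Delta=\Delta_I$\;
\Return the result multiplied by $\rho_I$\;
}
Split $I$ into $L$ and $U$\;
Compute $[M']_I$, with $M'$ as in~\eqref{eq:s1}, calling \textsc{Transit} in place of $T_L$\;
Compute $M''=X_2\star[M']_I\star X_1$\;
\Return $S$ as in~\eqref{eq:s3}, calling \textsc{Transit} in place of $T_U$\;
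\caption{\textsc{Transit}$(I,M)$}\label{alg}
\end{algorithm}

Let $\err(I)$ be the sum of $2(\rho_J-1)$ over all nodes $J$ in the subtree of $I$, including $I$ itself. By~\eqref{eq:sums}, $\err(V)\le\eta B/2$.

\begin{lemma}\label{lem:round}
Assume that all calls to Lemma~\ref{lem:level} succeed, and let $S=\textsc{Transit}(I,M)$. Then $S\ge T_I(M)$ entrywise. At every entry where $T_I(M)+\err(I)\le2B$, we also have $S\le T_I(M)+\err(I)$.
\end{lemma}

\begin{proof}
All operations are monotone and rounding never decreases an entry, so the first claim follows from Lemmas~\ref{lem:delta} and~\ref{lem:split}.

We prove the second by induction. At a single level, the optimal value is an entry of $M$ plus either $0$ or an entry of $\delta$. Each of the two summands grows by at most $\rho_I-1$. Their rounded sum is at most $2B$, so it is not discarded.

At an inner node, fix an optimal input entry and pair of paths. They select one entry in each of $M$, $M'$, $M''$ and $S$, and their partial costs at these entries are nondecreasing. The computed values exceed the partial costs by at most $\err(L)$ after the first call and by at most $\err(L)+\rho_I-1$ after the rounding. After the second call the excess is at most $\err(L)+\rho_I-1+\err(U)\le\err(I)$. All these values are at most $2B$. So none is discarded, and the induction hypothesis applies to both calls.
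\end{proof}

\paragraph{Correctness.} We run \textsc{Transit}$(V,M_0)$ for $B=1,2,4,\dots,2^{\lceil\log_2n\rceil}$ and keep the smallest value of the entry $(s_2,t_1)$. By~\eqref{eq:goal} and Lemma~\ref{lem:round}, every run gives at least $k^*$. The run with the smallest $B\ge k^*$ gives at most $k^*+\eta B/2$. If $k^*\ge1$, then $B\le2k^*$, and this is at most $(1+\eta)k^*$. If $k^*=0$, then $B=1$, and the value is an integer at most $1/2$, hence $0$.

\paragraph{Running Time.} For the sparse bound, use sweeps, Fact~\ref{fact}(a) and Lemma~\ref{lem:level}(a). A node $I$ costs
\[
\tO\big((\Delta_I+1)\,|I|\,(|I|+m_I)\big)=\tO\big(\eta^{-1}n\,(|I|+m_I)\big).
\]
By~\eqref{eq:sums} the total is $\tO(\eta^{-1}mn)$.

For the dense bound, use thresholds, Fact~\ref{fact}(b) and Lemma~\ref{lem:level}(b). Rounding is monotone, so it commutes with multiplication by a matrix with entries in $\{0,\infty\}$. We may therefore round $M_{LU}$ and $M_{UL}$ before multiplying. Then every table that we multiply has at most $\Delta_I+1$ finite values. A node costs
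\[
\tO\big((\Delta_I+1)\,|I|^{\omega+\eps}\big)=\tO\big(\eta^{-1}n^{\omega+\eps-1}|I|\big),
\]
and the total is $\tO(\eta^{-1}n^{\omega+\eps})$. With Lemma~\ref{lem:level}(c) in place of (b), the algorithm is deterministic and slower by a factor $\tO(h)$.

\subsection{Reporting the Paths}\label{sec:report}

We store all tables and trace the answer back. Given a finite output entry $S(x_2,y_1)$ at a node, we find an input entry $(y_2,x_1)$ and two paths such that $M(y_2,x_1)$ plus their overlap is at most $S(x_2,y_1)$. Each node is visited at most once.

At an inner node we undo~\eqref{eq:s3}, \eqref{eq:s2} and~\eqref{eq:s1} in this order. For each product we find an entry attaining the minimum, and the corresponding edge or path, by a graph search and a scan of the table. For each transit we recurse. The work outside the recursive calls is $O(|I|^2+m_I)$.

At a single level, the output is a minimum over the finite entries of the input table. Set half of these entries to $\infty$ and recompute. If the value is unchanged, continue with the half that was kept, and otherwise with the other half. After $O(\log n)$ recomputations one entry $(y_2,x_1)$ remains, so all of $\sigma=(x_1,y_1,x_2,y_2)$ is known. It remains to find paths of overlap $c_D(\sigma)$.

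We first look for disjoint paths using Fact~\ref{fact}(c), attaching pendant terminals if some vertices of $\sigma$ coincide. Suppose there are none. Splitting both paths at a common vertex $a$ and applying Lemma~\ref{lem:menger} on each side gives
\begin{equation}\label{eq:touch}
c_D(\sigma)=\min_a\big[\alpha_a(x_1,x_2)+\beta_a(y_1,y_2)-1\big].
\end{equation}
For $a$ reachable from both $x_1$ and $x_2$, the number $\alpha_a(x_1,x_2)$ counts the vertices that lie on every path from $\{x_1,x_2\}$ to $a$. All these numbers can be read from one dominator tree, rooted at a new vertex with edges to $x_1$ and $x_2$. The numbers $\beta_a(y_1,y_2)$ are found symmetrically. As in the DAG algorithm of~\cite{CKS26}, we thus find the best $a$ and then the paths in $\tO(N+m_D)$ time.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:det}(b)]
The approximation guarantees and running times were shown above, and reporting adds a factor $O(\log n)$. Taking $\eta=1$ solves 2-DSP. It also gives a value $k$ with $k^*\le k\le2k^*$. A second run with $\eta=1/(k+1)$ returns overlap less than $k^*+1$, which is optimal. For the last claim of Theorem~\ref{thm:det}(b), use $h<n$ and compute the distances by Bellman--Ford.
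\end{proof}

\section{Deterministic Min-2-DSP in Directed Graphs}\label{sec:det}

We now compute the transit through one level exactly and without algebra. As before, $D$ is the DAG of the level, with $N$ vertices and $m_D$ edges.

\subsection{A Growing Lattice}

Consider a poset that starts with two elements $\bot<\top$ and grows by \emph{insertions}. An insertion chooses existing elements $\lo(p)<\hi(p)$ and adds a new element $p$. For every older element $q$,
\begin{equation}\label{eq:insert}
p\le q\iff\hi(p)\le q,\qquad\qquad q\le p\iff q\le\lo(p).
\end{equation}
The result is again a poset with least element $\bot$ and greatest element $\top$. Relations between old elements do not change. We regard $\bot$ and $\top$ as equally old.

\begin{lemma}\label{lem:lattice}
The poset is always a lattice. If it has at most $n$ elements, then insertions, comparisons, joins and meets can be performed deterministically in $O(\log^3n)$ time each.
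\end{lemma}

\begin{proof}
For $p\ne\bot$, let $\Up(p)$ be the chain $p,\hi(p),\hi(\hi(p)),\dots,\top$. For $q\ne\top$, let $\Down(q)$ be the chain $q,\lo(q),\dots,\bot$. Elements get strictly older along both chains. With each element we store pointers to the $2^j$-th elements of its two chains. We also keep a linear extension in a balanced search tree, placing each new $p$ immediately to the right of $\lo(p)$. An insertion takes $O(\log n)$ time.

\emph{Comparisons.} We have $p\le q$ if $p=\bot$ or $q=\top$. Otherwise we claim that $p\le q$ if and only if $\Up(p)$ meets $\Down(q)$. A common element lies between $p$ and $q$, which gives one direction. For the other, let $p<q$. They are not both initial elements, so one is younger. By~\eqref{eq:insert} we may replace it by $\hi(p)$ or $\lo(q)$ respectively, and the claim follows by induction.

For $r\in\Up(p)$, let $r'$ be the first element of $\Down(q)$ that is at least as old as $r$. Then $r\in\Down(q)$ if and only if $r=r'$. As $r$ advances along $\Up(p)$, it moves strictly right in the linear extension, while $r'$ moves weakly left. So a binary search decides whether they ever coincide. It has $O(\log n)$ steps of $O(\log n)$ time each.

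\emph{Joins.} The case where $p$ or $q$ is $\bot$ is trivial. Otherwise we claim that $p\vee q$ exists and lies on $\Up(p)$ or $\Up(q)$. This is clear if $p$ and $q$ are comparable. If they are not, let $p$ be the younger one, and let $r$ be a common upper bound. While $r$ is younger than $p$, replace it by $\lo(r)$, which is still a common upper bound by~\eqref{eq:insert}. The final element is not $p$, because $q\not\le p$. So it is older than $p$, and by~\eqref{eq:insert} it is at least $\hi(p)$. Thus $\{p,q\}$ and $\{\hi(p),q\}$ have the same upper bounds, and the claim follows by induction.

To compute the join, use binary search to find the first element of $\Up(p)$ that is at least $q$, and the first element of $\Up(q)$ that is at least $p$. The join is the smaller of the two. This takes $O(\log n)$ comparisons. Meets are symmetric.
\end{proof}

\subsection{Disjoint Paths from Two Fixed Sources}

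\begin{lemma}\label{lem:twosource}
Fix $x_1\ne x_2$ in $D$ and a number $g(v)$ for each vertex $v$. In $\tO(N+m_D)$ time we can deterministically compute, for every $y_1$, the minimum of $g(y_2)$ over all $y_2$ such that $D$ has disjoint $x_1$--$y_1$ and $x_2$--$y_2$ paths.
\end{lemma}

\begin{proof}
No disjoint pair uses an edge into $x_1$ or $x_2$, so delete these edges. Then delete the vertices reachable from neither source. Take a topological order that begins with $x_1$ and $x_2$. Write $v\preceq w$ if there is \emph{no} disjoint pair of an $x_2$--$v$ path and an $x_1$--$w$ path.

Let $v$ be a non-source and let $w$ come before $v$. No path ending at $w$ contains $v$. By removing or appending the last edge of a path to $v$, we get
\begin{equation}\label{eq:pebble}
\begin{aligned}
v\preceq w&\iff a\preceq w\text{ for every in-neighbor $a$ of $v$},\\
w\preceq v&\iff w\preceq a\text{ for every in-neighbor $a$ of $v$}.
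\end{aligned}
\end{equation}

We process the vertices in order. We maintain a lattice as in Lemma~\ref{lem:lattice} and a map $\pi$ into it, such that $v\preceq w$ if and only if $\pi(v)\le\pi(w)$ for all processed $v,w$. Start with $\pi(x_1)=\bot$ and $\pi(x_2)=\top$. This is correct because $x_1\preceq x_2$ and $x_2\not\preceq x_1$.

For the next vertex $v$, let $l$ be the meet and $u$ the join of the images of its in-neighbors. By~\eqref{eq:pebble}, $v\preceq w$ if and only if $u\le\pi(w)$, and $w\preceq v$ if and only if $\pi(w)\le l$. If $l=u$, set $\pi(v)=l$. Otherwise insert a new element $\pi(v)$ with $\lo=l$ and $\hi=u$. In both cases the invariant is preserved. The whole pass takes $O(N+m_D)$ lattice operations.

Finally, sort the vertices as $v_1,v_2,\dots$ by increasing $g$, and compute the increasing chain $j_i=\pi(v_1)\vee\dots\vee\pi(v_i)$. For a given $y_1$, the first $i$ with $v_i\not\preceq y_1$ is the first $i$ with $j_i\not\le\pi(y_1)$. A binary search finds it, and the answer is $g(v_i)$. If there is no such $i$, or if $y_1$ was deleted, the answer is $\infty$.
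\end{proof}

\subsection{An $\tO(mn^2)$ time algorithm for Min-2-DSP}

To handle intersecting paths we use a simple computation on trees, proved in the appendix.

\begin{lemma}\label{lem:tree}
Given a rooted tree with a number $g(w)$ at each node, we can compute in linear time, for all nodes $v$, the minimum over $w$ of $g(w)$ plus the number of common ancestors of $v$ and $w$.
\end{lemma}

\begin{lemma}\label{lem:detlevel}
$T_D(M)$ can be computed deterministically in $\tO(N^2(N+m_D))$ time.
\end{lemma}

\begin{proof}
We compute the best value over disjoint pairs and the best value over intersecting pairs, and take the smaller.

For disjoint pairs, apply Lemma~\ref{lem:twosource} to every pair $x_1\ne x_2$ with $g=M(\cdot,x_1)$, and minimize over $x_1$.

For intersecting pairs, the least overlap is the right-hand side of~\eqref{eq:touch}. Fix $a$, and build its dominator trees in $D$ and in the reverse of $D$. For each $x_1$, one application of Lemma~\ref{lem:tree} gives
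\[
J_a(x_1,y_1)=\min_{y_2}\big[M(y_2,x_1)+\beta_a(y_1,y_2)\big]\qquad\text{for all }y_1 .
\]
For each $y_1$, another application gives $\min_{x_1}[J_a(x_1,y_1)+\alpha_a(x_1,x_2)]-1$ for all $x_2$. We then minimize over $a$. This part takes $\tO(N^3)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}(a)]
Compute the distances by Bellman--Ford. Run the recursion of Lemma~\ref{lem:split} without rounding, using sweeps at inner nodes and Lemma~\ref{lem:detlevel} at single levels. Report the paths as in Section~\ref{sec:report}. If the largest level has $N_{\max}$ vertices, then by~\eqref{eq:sums} the total time is $\tO(mn+mN_{\max}^2)$, which is $\tO(mn^2)$.
\end{proof}

In particular, the deterministic time is $\tO(mn)$ whenever no level has more than $\sqrt n$ vertices.

\section{Lower Bounds for 2-DSP in Directed Graphs}\label{sec:lb}

The \emph{$k$-Cycle Hypothesis}~\cite{AHR19,LV20} states that for every $\gamma>0$ there is a $k$ such that $k$-cycles in directed graphs with $m$ edges cannot be detected in $O(m^{2-\gamma})$ time. The \emph{Triangle Hypothesis} states that for no $\gamma>0$ can triangles in $n$-vertex graphs be detected in $O(n^{\omega-\gamma})$ time. Both refer to randomized algorithms. Some other fine-grained hypotheses have recently been refuted (see, e.g.,~\cite{Fis26}), so we stress that the reduction itself is unconditional.

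\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Pad $U_0$ with isolated vertices and identify it with $\{0,1\}^r$, where $r\ge1$ and $2^r=O(n)$. For $x\in U_0$, let $x[i]$ be its prefix of length $i$. For a nonempty string $p$, let $p^*$ be $p$ with its last bit flipped. By looking at the first position where two strings differ, we see that
\begin{equation}\label{eq:eq}
x\ne y\iff x[i]=y[i]^*\text{ for some }i .
\end{equation}

\emph{Construction.} Create the four terminals, the vertices of $U_1,\dots,U_{k-1}$, and vertices $a_p,b_p$ for all strings $p$ with $1\le|p|\le r$. The \emph{forward} edges are of two kinds.
\begin{itemize}
\item For every $x\in U_0$, take the edges of the paths $s_1,a_{x[1]},\dots,a_{x[r]}$ and $b_{x[r]},\dots,b_{x[1]},t_1$. These form two binary trees.
\item Take the edges of $H$, where an edge leaving $x\in U_0$ now leaves $a_x$, and an edge entering $x$ now enters $b_x$.
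\end{itemize}
The \emph{backward} edges are those of the paths
\[
Q_y=\big(s_2,\ b_{y[1]^*},\dots,b_{y[r]^*},\ q_{y,k-1},\dots,q_{y,1},\ a_{y[r]^*},\dots,a_{y[1]^*},\ t_2\big),\qquad y\in U_0,
\]
where the $q_{y,i}$ are new vertices. The map $p\mapsto p^*$ is a bijection. So the backward edges form an out-tree from $s_2$ and an in-tree to $t_2$, whose leaves are joined by private paths. The $Q_y$ are therefore the only backward $s_2$--$t_2$ paths. The graph has $O(kn)$ vertices and $O(m+kn)$ edges, and it can be built in that time.

If there is no forward $s_1$--$t_1$ path, then $H$ has no $k$-cycle, and we output a fixed negative instance. So assume that there is one.

\emph{Shortest paths.} Give height $0$ to $s_1$ and $t_2$, height $|p|$ to $a_p$, and height $r+i$ to $U_i$ and to $q_{y,i}$. Give height $2r+k-|p|$ to $b_p$, and height $2r+k$ to $t_1$ and $s_2$. Every forward edge raises the height by one, and every backward edge lowers it by one. Hence the shortest $s_1$--$t_1$ paths are exactly the forward ones, and the shortest $s_2$--$t_2$ paths are exactly the $Q_y$. In particular, $h=2r+k$.

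\emph{Disjointness.} A forward $s_1$--$t_1$ path corresponds to a walk of $k$ edges in $H$ from some $x\in U_0$ to some $x'\in U_0$. By~\eqref{eq:eq}, it meets $Q_y$ in an $a$-vertex if and only if $x\ne y$, and in a $b$-vertex if and only if $x'\ne y$. They can share no other vertex. So the two paths are disjoint exactly when $x=y=x'$, and a solution exists if and only if $H$ has a $k$-cycle.

\emph{Consequences.} For fixed $k$, color-coding~\cite{AYZ95} reduces $k$-cycle detection to $O(\log n)$ instances on $k$-circular subgraphs. We may assume $n=O(m)$. An $O((mn)^{1-\gamma})$-time algorithm for 2-DSP, with $\gamma<1/2$, would thus detect $k$-cycles in $\tO(m^{2-2\gamma})$ time for every fixed $k$. Triangle detection reduces to the case $k=3$ by taking three copies of the vertex set, which gives the second claim.
\end{proof}

\begin{thebibliography}{CQW26b}\small

\bibitem[AHR+19]{AHR19} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. ICALP 2019.

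\bibitem[Ami26]{Ami26} S.~Amiri. Directed $k$ disjoint shortest paths is polynomial for every fixed $k$. arXiv:2611.36595, 2026.

\bibitem[AVW24]{AVW24} S.~Akmal, V.~Vassilevska Williams, and N.~Wein. Detecting disjoint shortest paths in linear time and more. ICALP 2024.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM} 42(4), 1995.

\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BK17]{BK17} K.~B\'erczi and Y.~Kobayashi. The directed disjoint shortest paths problem. ESA 2017.

\bibitem[CK91]{CK91} D.~G. Cantor and E.~Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Informatica} 28, 1991.

\bibitem[CKS26]{CKS26} K.~Choudhary, A.~Kumar, and L.~Saggi. Efficient algorithms for the disjoint shortest paths problem and its extensions. ITCS 2026. arXiv:2509.14588.

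\bibitem[CQW26a]{CQW26a} Y.~Cao, H.~Qi, and H.~Wang. Faster algorithms for disjoint paths in DAGs and two disjoint shortest paths. arXiv:2611.02154, 2026.

\bibitem[CQW26b]{CQW26b} Y.~Cao, H.~Qi, and H.~Wang. Directed $k$-disjoint shortest paths in polynomial time. arXiv:2611.34013, 2026.

\bibitem[ET98]{ET98} T.~Eilam-Tzoreff. The disjoint shortest paths problem. \emph{Discrete Appl. Math.} 85(2), 1998.

\bibitem[FHW80]{FHW80} S.~Fortune, J.~Hopcroft, and J.~Wyllie. The directed subgraph homeomorphism problem. \emph{Theoret. Comput. Sci.} 10(2), 1980.

\bibitem[Fis26]{Fis26} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem[GGI+17]{GGI17} L.~Georgiadis, D.~Graf, G.~F. Italiano, N.~Parotsidis, and P.~Uzna\'nski. All-pairs 2-reachability in $O(n^\omega\log n)$ time. ICALP 2017.

\bibitem[HLLZ26]{HLLZ26} I.~M. Hair, G.~Z. Li, J.~Li, and J.~Zhang. Bellman-Ford in almost-linear time. arXiv:2607.19346, 2026.

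\bibitem[LRS26]{LRS26} W.~Lochet, M.~S. Ramanujan, and S.~Saurabh. Directed disjoint shortest paths via guillotine cuts. arXiv:2611.36548, 2026.

\bibitem[LT79]{LT79} T.~Lengauer and R.~E. Tarjan. A fast algorithm for finding dominators in a flowgraph. \emph{ACM TOPLAS} 1(1), 1979.

\bibitem[LV20]{LV20} A.~Lincoln and N.~Vyas. Algorithms and lower bounds for cycles and walks: small space and sparse graphs. ITCS 2020.

\bibitem[NZ26]{NZ26} A.~Najar and A.~L. Zabokritskiy. Two disjoint shortest paths in planar digraphs. arXiv:2612.09589, 2026.

\bibitem[Ope26a]{Ope26a} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem[Ope26b]{Ope26b} OpenAI. Staggered extraction for exact matrix multiplication over every field. Preprint, github.com/openai/math, 2026.

\bibitem[Riv74]{Riv74} I.~Rival. Lattices with doubly irreducible elements. \emph{Canad. Math. Bull.} 17, 1974.

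\bibitem[Tho12]{Tho12} T.~Tholey. Linear time algorithms for two disjoint paths problems on directed acyclic graphs. \emph{Theoret. Comput. Sci.} 465, 2012.

\bibitem[Zwi02]{Zwi02} U.~Zwick. All pairs shortest paths using bridging sets and rectangular matrix multiplication. \emph{J. ACM} 49(3), 2002.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Call an edge $(u,v)$ of weight $w$ \emph{$i$-tight} if $d_i(u)<\infty$ and $d_i(v)=d_i(u)+w$. The $i$-tight edges contain no cycle, since such a cycle would have weight zero. The shortest $s_i$--$t_i$ paths are exactly the $s_i$--$t_i$ paths of $i$-tight edges.

Let $(u,v)\in E_1$. If $d_2(u)=\infty$, then $\varphi(u)=-\infty\le\varphi(v)$. Otherwise $d_2(v)\le d_2(u)+w$. So $\varphi(v)\ge\varphi(u)$, with equality exactly when the edge is also $2$-tight. The symmetric statement holds for $E_2$. It follows that $E_i$ is contained in $G_i$, that edges going up belong to $E_1$, and that edges going down belong to $E_2$. Edges inside a finite level are tight for both indices. Edges inside level $-\infty$ belong to $E_1$, and edges inside level $+\infty$ belong to $E_2$.

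A path of $G_1$ that starts at $s_1$ never visits level $+\infty$, where $d_1=\infty$. So all its edges are $1$-tight. The same argument applies to $G_2$, and the first claim follows.

Now take a walk inside a level whose last edge is in $E_i$. All its edges are $i$-tight. It can be extended by $i$-tight edges backwards to $s_i$ and forwards to $t_i$. It is therefore part of a shortest $s_i$--$t_i$ path, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menger}]
Every common ancestor lies on both paths, which gives the lower bound. For the upper bound, give capacity two to the common ancestors, capacity one to all other vertices, and infinite capacity to the edges of $D$. Add a sink with one unit-capacity edge from $y_1$ and one from $y_2$. No single new edge, and no single vertex of capacity one, separates $a$ from the sink. So two augmentations find a flow of value two. This flow decomposes into the required paths.
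\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let the root have depth one. Compute bottom-up the minimum $\mathrm{in}(v)$ of $g$ over the subtree of $v$. For a non-root $v$, let $\mathrm{out}(v)$ be the minimum of $g$ over the subtree of its parent with the subtree of $v$ removed. This is determined by the parent's own value and the two smallest values of $\mathrm{in}$ among the parent's children.

Group the nodes $w$ by their lowest common ancestor with $v$. The answer at $v$ is then the minimum of $\mathrm{in}(v)+\depth(v)$ and of $\mathrm{out}(u)+\depth(u)-1$ over all non-root ancestors $u$ of $v$, including $v$. The latter minima are computed top-down.
\end{proof}

\subsection{Success Probability of Algorithms}\label{app:prob}

Apart from computing distances and choosing the field, randomness is used only in Lemma~\ref{lem:level}(a) and (b). Each coefficient of a power of $\lambda$ in~\eqref{eq:Y} is a polynomial in $z,\mu,\nu$ of degree at most $2n+2$. By the Schwartz--Zippel lemma, a nonzero one vanishes at a random point of a field $\FF$ with probability at most $(2n+2)/|\FF|$.

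Every call uses fresh random values. Since $\Delta_I\le2B\le4n$, a whole execution, including reporting, inspects $\tO(n^3)$ coefficients. A field with at least $n^{c+5}$ elements therefore gives failure probability $O(n^{-c})$, for any constant $c$. Field operations take polylogarithmic time. The paths are output explicitly and can be checked, so a positive answer to 2-DSP is always correct.

\end{document}
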